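\documentclass[11pt]{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,booktabs,microtype}
\usepackage[hidelinks]{hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\F}{\mathbb F_2}
\newcommand{\E}{\mathbb E}
\newcommand{\C}{\mathcal C}
\newcommand{\I}{\mathcal I}
\newcommand{\ath}{\operatorname{atanh}}
\newcommand{\Pbit}{\overline P_{\rm bit}}
\newcommand{\Pblock}{\overline P_{\rm block}}

\title{The Degrees at Which MacKay--Neal Codes\\Achieve Capacity under MAP Decoding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Kasai recently proved that the uncoupled $(\ell,3,3)$ MacKay--Neal
ensemble achieves capacity under maximum a posteriori (MAP) decoding,
with block error $O(\log N/N)$. We settle the question for all degrees.
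The $(\ell,r,g)$ ensemble achieves capacity in bit error on every
binary-input memoryless symmetric channel if and only if $r,g\ge2$ and
$(\ell,r,g)$ is none of $(3,2,2)$, $(4,2,2)$, $(5,2,2)$. For these
ensembles we find the exact order of the average bit and block errors.
For $(\ell,3,3)$ they are $\Theta(N^{-2})$ and $\Theta(N^{-1})$.
When $r\ge2$ and $g\ge3$, the block error also follows the optimal
normal approximation, uniformly over channels, and so tends to $1/2$
when the rate equals the capacity. Achievability rests on an inequality
for one parity check that retains the noise level. We prove it by
showing that the exponent has no interior local maximum. The three
exceptions are excluded by a Kesten--Stigum argument.
\end{abstract}

\section{Introduction}
A MacKay--Neal (MN) code is a sparse-graph code in which one class of
variables is punctured~\cite{MacKay99}. Replica calculations predict
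that most choices of fixed degrees achieve capacity under optimal
decoding and that a few do not~\cite{Murayama00,TanakaSaad03}.
Kasai~\cite{KasaiMAP} proved the prediction for the family
$(\ell,3,3)$, and asked about other degrees and about sharper error
bounds. This paper answers both questions.

\subsection{Main results}
Fix integers $\ell>r\ge1$ and $g\ge1$, and put $R=r/\ell$. The ensemble
has $K=RN$ punctured variables of degree $\ell$, $N$ transmitted
variables of degree $g$, and $N$ checks with $r$ and $g$ sockets of the
two types. We write $\C$ for the transmitted code. Its ensemble-average
MAP errors on a binary-input memoryless symmetric (BMS) channel $W$ are
$\Pbit(W)$ and $\Pblock(W)$. Section~\ref{sec:ensemble} gives the
definitions. Call $(\ell,r,g)$ \emph{admissible} if
\[
 r\ge2,\qquad g\ge2,\qquad
 (\ell,r,g)\notin\{(3,2,2),(4,2,2),(5,2,2)\},
\]
and for such a triple put
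\[
 \kappa=\begin{cases}
 g/2-1,& g\text{ even},\\
 g-2,& g\text{ odd},\ \ell\text{ even},\\
 \min\{g,(\ell+g)/2\}-2,& g\text{ odd},\ \ell\text{ odd}.
 \end{cases}
\]

\begin{theorem}\label{thm:main}
For every triple, $\E|\dim\C-RN|=O(\log N)$.
\begin{enumerate}
\item[(a)] If the triple is admissible, then for every fixed BMS channel
with $R<C(W)<1$,
\[
 \Pbit(W)=\Theta(N^{-\kappa-1}),\qquad \Pblock(W)=\Theta(N^{-\kappa}).
\]
\item[(b)] If the triple is not admissible, then there is a binary
symmetric channel (BSC) with $C(W)>R$ and $\liminf_N\Pbit(W)>0$.
\end{enumerate}
\end{theorem}

The next theorem describes the transition at $C(W)=R$. Let
$\Sigma(W)^2$ be the channel dispersion in bits squared, and let
$\mathsf Q$ be the standard Gaussian tail.

\begin{theorem}\label{thm:normal}
If $r\ge2$ and $g\ge3$, then
\[
 \sup_{W\ \mathrm{BMS}}\left|\Pblock(W)-
 \mathsf Q\!\left(\frac{\sqrt N\,(C(W)-R)}{\Sigma(W)}\right)\right|
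 \longrightarrow0 .
\]
In particular, $\Pblock(W)$ tends to $1/2$ if $C(W)=R$ and to $1$ if
$C(W)<R$.
\end{theorem}

This is the normal approximation for the best codes of rate
$R$~\cite{PPV10}, attained here at fixed degrees. When $\Sigma(W)=0$,
the argument of $\mathsf Q$ is read as $\pm\infty$.

Two points remain. Theorem~\ref{thm:main} does not decode the punctured
word, and for $g=2$ its block error does not vanish.

\begin{theorem}\label{thm:variants}
Let the triple be admissible and let $R<C(W)<1$.
\begin{enumerate}
\item[(a)] If $r$ is odd, the transmitted word determines the punctured
word except with probability $O(N^{1-\ell/2})$ over the graph. Hence,
for $(\ell,3,3)$, the block-MAP error of the extended word is
$\Theta(1/N)$.
\item[(b)] If $g=2$ and the transmitted variables are conditioned to form
a single cycle through the checks, the average block-MAP error is
$O(N^{-1/2}\log^4N)$.
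\end{enumerate}
\end{theorem}

For even $r$, complementing the punctured word preserves every check,
so the parity hypothesis in (a) is necessary. The codes in (b) are
nonsystematic tail-biting repeat--accumulate codes with repetition
$\ell$ and grouping factor $r$~\cite{JKM00}. They therefore achieve
capacity in block error whenever $\ell>r\ge3$, or $r=2$ and $\ell\ge6$.

\subsection{Relation to previous results}
The closest result is~\cite[Thm.~1]{KasaiMAP}. It treats $r=g=3$ and
$C(W)\ne R$, and for $C(W)>R$ it bounds both errors by $O(\log N/N)$.
We use its ensemble and its plan of reducing a first moment to an
inequality for one check, which is then studied at stationary points.
Our first low-weight bound is also taken from its Appendix~B.
The local inequality there does not involve the noise level and holds
at all rates. No such inequality can hold for $r=g=2$, where the answer
depends on $\ell$. Our inequality is different, and its proof does not
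use that one.

The classification was anticipated in statistical physics. Murayama,
Kabashima, Saad and Vicente~\cite[Sec.~IV]{Murayama00} predicted
capacity for $r,g\ge2$ with $\max(r,g)\ge3$, and reported that $r=1$
and $r=g=2$ fall short. The analysis of Tanaka and
Saad~\cite{TanakaSaad03} predicts the three BSC exceptions through a
bifurcation condition; see~\cite[Sec.~1.1]{KasaiSC}. For spatially
coupled MN codes, Kasai~\cite{KasaiSC} proved capacity under sum-product
decoding when $r=g=3$. He also used the bifurcation condition to show
that density evolution fails for the same three triples, and left the
degree-two MAP threshold as a separate question. We use that condition
in Section~\ref{sec:failure} to bound the error of every decoder.

Other capacity theorems for compound sparse-graph codes under optimal
decoding take the degrees sufficiently
large~\cite{HsuAnastasopoulos10,WainwrightMartinian09}. Coupled
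$(\ell,2,2)$ and $(\ell,3,3)$ codes were known to achieve capacity on
the erasure channel~\cite{Obata13,OkazakiKasai14}. The passage from the
BSC to general channels in~\cite{KasaiMAP} uses the more-capable
order~\cite{Sasoglu11}. We instead prove a convexity statement in the
spirit of Mrs.\ Gerber's lemma~\cite{WynerZiv73} for the counting
exponent itself, and apply it to a variant of the maximum mutual
information decoder~\cite{CsiszarKorner11}.

\subsection{Proof outline}
Section~\ref{sec:parity} states the local inequality. It says that, on
the BSC of capacity exactly $R$, the expected number of competing
codewords has nonpositive exponent. Appendix~\ref{app:parity} proves it.
The exponent is nonpositive on the boundary of its domain, and at every
interior stationary point its Hessian has a positive direction.

Section~\ref{sec:channel} shows that other BMS channels have no larger
exponent. This gives a decoder whose output is close to the transmitted
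word. The remaining errors come from low-weight codewords, which
Section~\ref{sec:distance} and Appendix~\ref{app:distance} count up to
constant factors. For the nonadmissible triples with $g\ge2$,
Section~\ref{sec:failure} shows that the channel output has an entropy
deficit linear in $N$. The case $g=1$ is elementary.

\section{Ensemble and notation}\label{sec:ensemble}
\begin{definition}[MN socket ensemble]
Let $K=RN$ be an integer. Each of $N$ checks has $r$ sockets of type~1
and $g$ sockets of type~2. Match the type-1 sockets uniformly to $K$
variables with $\ell$ sockets each. Independently, match the type-2
sockets uniformly to $N$ variables with $g$ sockets each. Let
$A\in\F^{N\times K}$ and $B\in\F^{N\times N}$ count the edges modulo
two, and put $G=(A,B)$. The extended word $(U,V)$ is uniform on
$\ker[A\ B]$. The word $V$ is transmitted, and it is uniform on
\[
 \C=\{v:Au+Bv=0\text{ for some }u\}.
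\]
The decoder knows $G$. We let $\Pblock$ be the average over $G$ of the
least error probability in estimating $V$. We let $\Pbit$ be the same
quantity for a single $V_i$, averaged also over $i$.
\end{definition}

Capacities are in bits and entropies are in nats. We write $h$ for the
binary entropy, $|v|$ for weight and $d_H$ for Hamming distance. Let
$\pi_x$ be the law on $\{\pm1\}$ with mean $x$, and let $d(x\|y)$ be the
relative entropy of $\pi_x$ with respect to $\pi_y$. Put
\begin{gather*}
 D(x)=d(x\|0)=\sum_{j\ge1}\frac{x^{2j}}{2j(2j-1)}\le x^2\ln2,\\
 L_c(x)=D(x)-d(x\|c)=\tfrac{1+x}2\ln(1+c)+\tfrac{1-x}2\ln(1-c).
\end{gather*}
We use the standard bound $d(x\|y)\le(x-y)^2/(1-y^2)$.

A BMS channel is a mixture of BSCs~\cite[Sec.~4.1]{RU08}. Thus the
receiver sees $(\Theta_i,(-1)^{V_i}\xi_i)$, where the pairs
$(\Theta_i,\xi_i)\in[0,1]\times\{\pm1\}$ are i.i.d., are independent of
$(G,U,V)$, and satisfy $\E[\xi\mid\Theta]=\Theta$. The information
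density is $\imath=\ln(1+\Theta\xi)$. It has mean $C(W)\ln2=\E D(\Theta)$
and standard deviation $\Sigma(W)\ln2$. Throughout, $\theta,X\in(0,1)$
are defined by
\[
 D(\theta)=R\ln2,\qquad X=\theta^2 .
\]

\section{An exponent bound for an even-parity check}\label{sec:parity}
For $q,s\in[0,1]$ define
\begin{equation}\label{eq:Psi}
 \Psi(q,s)=\inf_{0\le\rho,\sigma<1}
 \{\ln(1+\rho^r\sigma^g)+r\,d(q\|\rho)+g\,d(s\|\sigma)\}.
\end{equation}

\begin{lemma}\label{lem:count}
Fix $u,v$, and put $q=1-2|u|/K$ and $s=1-2|v|/N$. Then
\[
 \Pr\{Au+Bv=0\}\le rg(N+1)^2\,2^{-N}e^{N\Psi(|q|,|s|)} .
\]
\end{lemma}
\begin{proof}
Give the check sockets independent signs, with mean $\pm\rho$ for
type~1 and $\pm\sigma$ for type~2, according to the signs of $q$ and
$s$. All checks are even with probability at most
$((1+\rho^r\sigma^g)/2)^N$. The two empirical means equal $q$ and $s$
with probability at least
$e^{-rNd(|q|\|\rho)-gNd(|s|\|\sigma)}/((rN+1)(gN+1))$, by the
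type-class bound. Conditioned on this event, the signs have the law
induced by the matchings. Divide the two bounds.
\end{proof}

For real $p\ge2$ and $c,x\in[0,1]$, let
$\chi_p(c,x)=\inf_{0\le\phi<1}\{\ln(1+c\phi^p)+p\,d(x\|\phi)\}$.

\begin{lemma}\label{lem:chi}
(a) $\chi_p(c,x)$ is nonincreasing in $p$, nondecreasing in $x$, and at
most $D(x)$.

(b) For $c<1$ we have $\chi_2(c,x)=\psi_c(D(x))$, where $\psi_c$ is
concave on $[0,\ln2]$ with slope between $0$ and $2c/(1+c)$.
\end{lemma}
\begin{proof}
If $cx=0$, then $\chi_p=0$. If $x=1$, then $\chi_p=\ln(1+c)$, because
$\frac{1+c\phi^p}{1+c}\ge\frac{1+\phi^p}2\ge(\frac{1+\phi}2)^p$.
Otherwise every minimizer lies in $(0,1)$. With $t=c\phi^p\le\phi^2$,
it satisfies
\begin{equation}\label{eq:chi-stat}
 x=\frac{\phi+t/\phi}{1+t},\qquad\text{that is,}\qquad
 \ath x=\ath\phi+\ath(t/\phi).
\end{equation}
Consequently
\[
 d(x\|\phi)\le\frac{t^2(1-\phi^2)}{\phi^2(1+t)^2}
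 \le\frac t{1+t}\cdot\frac{1-\phi^2}{1+\phi^2}
 \le\frac t{1+t}\ln\frac1\phi,
\]
where the last step is $\tanh y\le y$. So the $p$-derivative of the
objective is nonpositive at a minimizer. As $\chi_p$ is continuous in
$p$, it is nonincreasing. For $x'<x$, replacing $\phi$ by
$\min(\phi,x')$ shows monotonicity in $x$. The choice
$\ath\phi=\frac12\ath x$ gives $\chi_2(1,x)\le D(x)$. This proves (a).

For $p=2$, equation~\eqref{eq:chi-stat} has a unique solution $\phi$,
which increases from $0$ to $1$ with $x$. Hence $\chi_2$ is continuous
on $[0,1]$, and
\[
 \psi_c'=\frac{\partial_x\chi_2}{\ath x}
 =\frac{2\ath(c\phi)}{\ath\phi+\ath(c\phi)} .
\]
The quotient $\ath(c\phi)/\ath\phi$ decreases from $c$, since the ratios
$c^{2j+1}$ of its Taylor coefficients decrease~\cite{BiernackiKrzyz55}.
This proves (b).
\end{proof}

Since $\Psi=\inf_\rho\{r\,d(q\|\rho)+\chi_g(\rho^r,s)\}$, the function
$\Psi$ is nonincreasing in $g$ and nondecreasing in $s$ for $g\ge2$.
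By the same formula and its mirror image,
\begin{equation}\label{eq:Psi-crude}
 \Psi(q,s)\le D(s)\quad(g\ge2),\qquad \Psi(q,s)\le D(q)\quad(r\ge2).
\end{equation}

\begin{lemma}\label{lem:rate}
For every triple, $\E\dim\ker A$, $\E\dim\ker B$ and $\E|\dim\C-K|$ are
$O(\log N)$.
\end{lemma}
\begin{proof}
At most $2^Ke^{-KD(q)}$ vectors $u$ have a given $q$, and similarly for
$v$. Lemma~\ref{lem:count} and~\eqref{eq:Psi-crude} give
$\E|\ker A|\le N^{O(1)}$ if $r\ge2$. If $g\ge2$, they give
$\E|\ker B|\le N^{O(1)}$ and $\E|\ker[A\ B]|\le2^KN^{O(1)}$. If $r=1$,
then $A$ is injective, and if $g=1$, then $B$ is invertible. Now use
Jensen's inequality, $\dim\ker[A\ B]\ge K$, and
$\dim\C=\dim\ker[A\ B]-\dim\ker A$.
\end{proof}

For $s\in[X,1]$, let $\I(s)$ be the mutual information of two signs
$\xi,\xi'$ with $\E\xi=\E\xi'=\theta$ and $\E\xi\xi'=s$. Put $\I(s)=0$
for $0\le s\le X$. The four joint probabilities are
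$(1\pm2\theta+s)/4$ and twice $(1-s)/4$, so
\begin{equation}\label{eq:Iprime}
 \I'(s)=\frac14\ln\frac{(1+s)^2-4X}{(1-s)^2}\qquad(X\le s<1).
\end{equation}
The following inequality is the core of the paper. It is proved in
Appendix~\ref{app:parity}.

\begin{lemma}\label{lem:key}
For every admissible triple and all $q,s\in[0,1]$,
\[
 \Psi(q,s)\le R\,D(q)+\I(s).
\]
\end{lemma}

\section{Decoding on BMS channels}\label{sec:channel}
In this section and the next, the triple is admissible.

\subsection{The BSC has the largest exponent}
\begin{lemma}\label{lem:extremal}
Let $\xi,\xi'$ be signs and let $J$ take finitely many values. Put
$s=\E\xi\xi'$, $\Gamma=\E D(\E[\xi\mid J])$ and
$\Gamma'=\E D(\E[\xi'\mid J])$. If $|s|<1$ and
$\Gamma'\ge\Gamma\ge R\ln2+\varepsilon$ with $\varepsilon\ge0$, then
\[
 H(\xi'\mid\xi,J)\le(1-R)\ln2-\I(|s|)-\varepsilon(1-|s|)/2 .
\]
\end{lemma}
\begin{proof}
Let $0\le c<1$, and let $P$ be a law of two signs with means $x,x'$.
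Its mutual information is its relative entropy with respect to
$\pi_\phi\otimes\pi_{\phi'}$, minus $d(x\|\phi)+d(x'\|\phi')$. By the
variational formula for relative entropy,
\begin{equation}\label{eq:DV}
 I_P(\xi;\xi')\ge L_c(\pm\E_P\xi\xi')-\ln(1+c|\phi\phi'|)
 -d(x\|\phi)-d(x'\|\phi').
\end{equation}
Use $(1+c|\phi\phi'|)^2\le(1+c\phi^2)(1+c\phi'^2)$ and optimize over
$\phi,\phi'$. Apply the result given $J$, always with the sign of $s$.
Since $L_c$ is affine, Lemma~\ref{lem:chi}(b) and Jensen's inequality
give
\[
 I(\xi;\xi'\mid J)\ge L_c(|s|)-\tfrac12\psi_c(\Gamma)-\tfrac12\psi_c(\Gamma')
 \ge L_c(|s|)-\psi_c(\Gamma').
\]
Now $H(\xi'\mid J)=\ln2-\Gamma'$, and the slope bound on $\psi_c$ yields
\[
 H(\xi'\mid\xi,J)\le(1-R)\ln2-\{L_c(|s|)-\chi_2(c,\theta)\}
 -\varepsilon\,\frac{1-c}{1+c}.
\]
If $|s|\le X$, take $c=0$. Otherwise take $c=\tanh\I'(|s|)$, so that
$\frac{1-c}{1+c}\ge\frac{1-|s|}2$ by~\eqref{eq:Iprime}. Let $\phi$ attain
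$\chi_2(c,\theta)$, and consider the law proportional to
$\pi_\phi(\xi)\pi_\phi(\xi')(1+c\xi\xi')$. It has means $\theta$
by~\eqref{eq:chi-stat}. Its log odds ratio is $4\ath c$, so
by~\eqref{eq:Iprime} its correlation is $|s|$. It gives equality
in~\eqref{eq:DV} with the plus sign. Hence the braces equal $\I(|s|)$.
\end{proof}

\subsection{A decoder with a small error radius}
Cut $[0,1]$ into $k$ equal intervals, and let the cell $J_i$ be the
interval containing $\sqrt{1-\Theta_i}$. For any word $v$, the receiver
can compute the signs $\xi_i(v)=(-1)^{V_i+v_i}\xi_i$. Let $x_j(v)$ be
their average over the $N_j$ positions in cell $j$, and put
$\Gamma(v)=\sum_j(N_j/N)D(x_j(v))$. The output $\widehat V$ maximizes
$\Gamma$ over the codewords with $\sum_i\xi_i(v)\ge RN/2$. It is zero if
there are none. Let $\mathcal T_\varepsilon$ be the event
\[
 \Gamma(V)\ge R\ln2+\varepsilon\qquad\text{and}\qquad
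 \textstyle\sum_i\xi_i\ge RN/2 ,
\]
which depends only on the channel noise.

\begin{lemma}\label{lem:decoder}
For every BMS channel, $k\ge1$, $\varepsilon>0$ and $t>0$,
\[
 \Pr\{\mathcal T_\varepsilon,\ d_H(\widehat V,V)\ge t\}
 \le rg(N+1)^{2k+3}e^{-\varepsilon Rt/2}.
\]
\end{lemma}
\begin{proof}
Fix noise in $\mathcal T_\varepsilon$. The difference $v=\widehat V+V$
lies in $\C$. The signs $\xi'_i=(-1)^{v_i}\xi_i$ have sum at least
$RN/2$ and score at least $\Gamma(V)$. We take a union bound over all
$v$ with these two properties and $|v|\ge t$. This set does not depend
on $G$.

The two sum conditions force $|v|\le(1-R/2)N$. With $s=1-2|v|/N$, this
gives $(1-|s|)/2\ge Rt/(2N)$. There are at most $(N+1)^{2k}$ joint types
of $(J,\xi,\xi')$. Each contains at most $e^{NH(\xi'\mid\xi,J)}$ vectors
$v$, where the entropy is that of the type. There are at most $N+1$
values of $q$, each with at most $2^Ke^{-KD(q)}$ vectors $u$. By
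Lemmas~\ref{lem:count} and~\ref{lem:extremal}, one type and one $q$
contribute at most
\[
 rg(N+1)^2\exp\bigl[N\{\Psi(|q|,|s|)-RD(q)-\I(|s|)\}-\varepsilon Rt/2\bigr].
\]
The braces are nonpositive by Lemma~\ref{lem:key}.
\end{proof}

To estimate $\Pr(\mathcal T_\varepsilon)$, put
$\bar\Theta=\E[\Theta\mid J]$ and $\bar\imath=\ln(1+\bar\Theta\xi)$.
Since $D\ge L_c$,
\begin{equation}\label{eq:score}
 N\Gamma(V)\ge\textstyle\sum_i\bar\imath_i .
\end{equation}
We have $|\Theta-\bar\Theta|\le k^{-1}(\sqrt{1-\Theta}+\sqrt{1-\bar\Theta})$,
so $\E[(\Theta-\bar\Theta)^2\mid J]\le4k^{-2}(1-\bar\Theta)$. Therefore
\begin{equation}\label{eq:quant}
 \E(\imath-\bar\imath)=\E\,d(\Theta\|\bar\Theta)\le4/k^2 .
\end{equation}
Also $\E\xi=\E\Theta\ge C(W)$.

For a fixed channel with $C(W)>R$, choose constants $k,\varepsilon$ with
$\E\bar\imath>R\ln2+\varepsilon$. By Hoeffding's inequality,
$\mathcal T_\varepsilon$ fails with exponentially small probability.
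Hence there are constants $c_1,c_2>0$ such that
\begin{equation}\label{eq:radius}
 \Pr\{d_H(\widehat V,V)\ge t\}\le N^{c_1}e^{-c_2t}\qquad(1\le t\le N).
\end{equation}

\section{Low-weight words and MAP error probabilities}\label{sec:distance}
Let $S_t$ be the number of words of weight $t$ in $\C$. The following
estimates are proved in Appendix~\ref{app:distance}.

\begin{lemma}\label{lem:low}
\begin{enumerate}
\item[(a)] If $g\ge3$, then $\E\sum_{t\le\delta N}tS_t=O(N^{-\kappa})$
for some $\delta>0$.
\item[(b)] If $g=2$ and $1\le t=O(\log N)$, the expected number of
weight-$t$ words is at most $1$ in $\ker B$, and is $O(\log^3N/N)$ in
$\C\setminus\ker B$, uniformly in $t$.
\item[(c)] $\Pr\{S_1+S_2>0\}=\Omega(N^{-\kappa})$.
\item[(d)] If $r$ is odd, then $\Pr\{\ker A\ne0\}=O(N^{1-\ell/2})$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
The statement on $\dim\C$ is Lemma~\ref{lem:rate}.

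Suppose that $v\in\C$ has weight one or two. Even if the decoder is told
the pair $\{V,V+v\}$, it errs with probability bounded away from zero,
because $C(W)<1$. This bounds below the block error and the error of
each bit in the support of $v$. Lemma~\ref{lem:low}(c) now gives both
lower bounds.

For the upper bounds it suffices to find a decoder whose expected
distance from $V$ is $O(N^{-\kappa})$. Let $g\ge3$. If
$d_H(\widehat V,V)\le\delta N$, then this distance is at most
$\sum_{t\le\delta N}tS_t$. So $\widehat V$ works, by~\eqref{eq:radius}
and Lemma~\ref{lem:low}(a).

Let $g=2$. Choose $L=O(\log N)$ with
$\Pr\{d_H(\widehat V,V)\ge L\}\le N^{-2}$, and output the most likely
codeword within distance $L$ of $\widehat V$. Outside the exceptional
event, this word is within $2L$ of $V$ and is at least as likely as $V$.
A fixed competitor at distance $t$ is at least as likely as $V$ with
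probability at most $Z^t$, where $Z=\E\sqrt{1-\Theta^2}<1$ is the
Bhattacharyya parameter. The expected distance is thus at most
$N^{-1}+\sum_{t\le2L}tZ^t\E S_t=O(1)$, by Lemma~\ref{lem:low}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:normal}]
All estimates below are uniform in $W$. Suppose first that
$C(W)\ge3R/4$, and take $k=\lceil N^{1/3}\rceil$ and
$\varepsilon=N^{-7/12}$. The bound of Lemma~\ref{lem:decoder} at
$t=\delta N$ tends to zero. Since $\kappa\ge1$, Lemma~\ref{lem:low}(a)
excludes smaller nonzero distances with probability $1-o(1)$.

The sum $S=\sum_i(\imath_i-\bar\imath_i)$ satisfies $\E e^{-S}\le1$.
By~\eqref{eq:quant}, $\E S^+\le\E S+1=O(N^{1/3})$, so $S\le N^{5/12}$
with probability $1-o(1)$. Together with~\eqref{eq:score}, this gives
\[
 \Pblock\le\Pr\Bigl\{\sum_i\imath_i<K\ln2+2N^{5/12}\Bigr\}+o(1).
\]

Conversely, every code of size $M$ has block error at least
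$\Pr\{\sum_i\imath_i\le\ln M-\gamma\}-e^{-\gamma}$ for each $\gamma>0$.
This is the standard information-spectrum converse, with uniform output
signs as the reference law~\cite{PPV10}. By Lemma~\ref{lem:rate},
$\dim\C\ge K-N^{1/4}$ with probability $1-o(1)$. So for every $W$,
\[
 \Pblock\ge\Pr\Bigl\{\sum_i\imath_i\le K\ln2-2N^{1/4}\Bigr\}-o(1).
\]

The third absolute moment of $\imath$ is uniformly bounded. Both $C$ and
$\Sigma$ are continuous on the weakly compact set of laws of $\Theta$,
and $\Sigma=0$ only if $C\in\{0,1\}$. Hence $\Sigma$ is bounded below on
$3R/4\le C\le(1+R)/2$, and the Berry--Esseen theorem gives the claim
there. Outside this range, Chebyshev's inequality suffices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:variants}]
Part (a) follows from Lemma~\ref{lem:low}(d) and
Theorem~\ref{thm:main}(a), since $\kappa=1$ and $\ell\ge4$ for
$(\ell,3,3)$.

For (b), the type-2 edges pair the $2N$ check sockets uniformly. They
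form one cycle with probability
$\prod_{i=1}^{N-1}\frac{2i}{2i+1}\ge(2N)^{-1/2}$, and then
$\ker B=\{\mathbf0,\mathbf1\}$. Take $L$ as above. On this event, an
error of $\widehat V$ requires either $d_H(\widehat V,V)\ge L$ or a word
of weight at most $L$ in $\C\setminus\ker B$. These events have total
unconditional probability $O(\log^4N/N)$. Divide by the probability of
the cycle.
\end{proof}

\section{Degrees that miss capacity}\label{sec:failure}
We prove Theorem~\ref{thm:main}(b). If $g=1$, then $\C$ is the column
space of $A$ with its coordinates permuted. A given row of $A$ is
nonzero with probability $1-O(1/N)$, and then the corresponding bit lies
in a codeword of weight at most $\ell$. The two-word argument above
bounds $\Pbit$ away from zero whenever $C(W)<1$.

Now let $g\ge2$, and use the BSC with $\Theta\equiv\vartheta\in(\theta,1)$.
Its capacity exceeds $R$. Write $Y=V+E$ and $T=BY=AU+BE$. Entropies are
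taken at a fixed graph.

\begin{lemma}\label{lem:deficit}
If $r=1$, or if $r=g=2$ and $\ell\in\{3,4,5\}$, there is $c>0$,
independent of $\vartheta$, such that $\E_GH(T)\le N(\ln2-c)+o(N)$.
\end{lemma}

We have $H(Y)\le H(T)+\ln2\cdot\dim\ker B$ and
$H(V\mid Y)=H(V)+H(E)-H(Y)$. Hence Lemmas~\ref{lem:rate}
and~\ref{lem:deficit} give
\[
 \E_GH(V\mid Y)\ge N\{D(\theta)-D(\vartheta)+c\}-o(N).
\]
The braces are positive for $\vartheta$ close to $\theta$. Fano's
inequality and concavity give $\E_GH(V\mid Y)\le Nh(\Pbit)$, which
proves the theorem.

\begin{proof}[Proof of Lemma~\ref{lem:deficit}]
For $r=1$ we use Gallager's parity-check argument~\cite{Gallager63}.
Each punctured variable has $\ell\ge2$ checks of its own. The sum of $T$
over two of them is a sum of at most $2g$ noise bits. These $K$ pairs of
checks are disjoint, so $H(T)\le N\ln2-KD(\theta^{2g})$.

Let $r=g=2$. At $x=(\ell-1)^{-1/4}$, the value $D(x)/\ln2$ is less than
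$0.600$, $0.471$, $0.3992$ for $\ell=3,4,5$. Each of these is less than
$2/\ell$, so $(\ell-1)X^2>1$. Fix $\varepsilon>0$ such that
$b=(\ell-1)(1-\varepsilon)$ satisfies $bX^2>1$, and put
$M=1+(1-1/(bX^2))^{-1}$ and $\lambda=\vartheta^2\ge X$.

Regard the checks as the edges of an $\ell$-regular graph on the
punctured variables. For $e=xy$ we have
$\tau_e:=(-1)^{T_e}=(-1)^{U_x+U_y}\zeta_e$, where $\zeta_e=(-1)^{(BE)_e}$.
Reveal each $U_x$ independently with probability $\eta$. This lowers
$H(T)$ by at most $\eta K\ln2$ on average. Give the edges independent
uniform labels in $[0,1]$, and expand the remaining entropy by the chain
rule in increasing order of labels. Call an edge open if its label is at
most $1-\varepsilon$.

Fix $n$ with $\eta(bX^2)^n\ge1$. For all but $o(N)$ checks on average,
the ball of radius $2n+4$ in the full Tanner graph is a tree. Take such
a check $e=xy$, and condition on its not being open. The $\zeta_f$ on
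$e$ and on the depth-$n$ trees behind $x$ and $y$ are independent with
mean $\lambda$. We use the linear estimator from tree
reconstruction~\cite{KestenStigum66,EKPS00},
\[
 Z_x=\sum_z(-1)^{U_z}\prod_{f\in[x,z]}\tau_f
 =(-1)^{U_x}F_x,\qquad F_x=\sum_z\prod_{f\in[x,z]}\zeta_f .
\]
Here $z$ ranges over the revealed vertices at depth $n$ behind $x$ whose
path $[x,z]$ is open. Then $\E F_x=\eta(b\lambda)^n$. At most
$(\ell-1)^{2n-j}$ ordered pairs of paths share exactly $j$ edges, so
\[
 \E F_x^2\le\eta b^n+\eta^2(b\lambda)^{2n}\sum_{j<n}(b\lambda^2)^{-j}
 \le M(\E F_x)^2 .
\]
Both $Z_x$ and $Z_y$ are determined by the information $\mathcal F$
available before $e$ is exposed. Moreover,
$\E[\tau_eZ_xZ_y]=\lambda(\E F_x)^2$ and $\E(Z_xZ_y)^2=(\E F_x^2)^2$.
By Cauchy--Schwarz, $\E\bigl[\E[\tau_e\mid\mathcal F]^2\bigr]\ge X^2/M^2$.
As $D(x)\ge x^2/2$, it follows that
\[
 \E_GH(T)\le N\ln2-\frac{\varepsilon X^2}{2M^2}N+\eta K\ln2+o(N).
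\]
The constant $M$ does not depend on $\eta$, so we may take $\eta$ small.
\end{proof}

\section{Conclusion}
Apart from the triples with $r=1$ or $g=1$, exactly three regular MN
ensembles fail to achieve capacity in bit error on some BMS channel. For
all the others, the average errors at rates below capacity have the
order dictated by codewords of weight one or two. When $g\ge3$, the
codes are also optimal to second order. We have not determined the MAP
thresholds of the nonadmissible ensembles or the constants in
Theorem~\ref{thm:main}(a). None of the decoders used here is efficient.

\appendix
\section{Proof of the exponent bound}\label{app:parity}
Since $\Psi$ is nonincreasing in $g$, it suffices to treat three cases:
\[
 \text{(I)}\ \ r\ge3,\ g=2;\qquad
 \text{(II)}\ \ r=g=2,\ \ell\ge6;\qquad
 \text{(III)}\ \ r=2,\ g=3,\ \ell\le5 .
\]
Put $\Delta(q,s)=\Psi(q,s)-RD(q)-\I(s)$. Since $\Psi$ is nondecreasing
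in $s$, we may restrict to $[0,1]\times[X,1]$. The function $\Delta$ is
upper semicontinuous, so it attains its maximum there. Suppose that this
maximum is positive. Every decimal below is an explicit constant or a
bound on an elementary function at a stated point.

\paragraph{The boundary.}
By~\eqref{eq:Psi-crude}, $\Delta(0,s)\le0$ and
$\Delta(q,1)\le(1-R)(D(q)-\ln2)\le0$. Also
$\I(s)\ge H(\xi')-H(\xi\xi')=D(s)-R\ln2$, so $\Delta(1,s)\le0$.

Let $0<q,s<1$. The infimum in~\eqref{eq:Psi} is attained in $(0,1)^2$.
In the variables $\ath\rho$ and $\ath\sigma$, the objective is an affine
function plus the log-partition function of the two socket sums under
even parity. Its Hessian is a nonsingular covariance matrix. So the
minimizer is the unique critical point and is smooth in $(q,s)$. With
$t=\rho^r\sigma^g$, $m=t/\rho$ and $n=t/\sigma$, it satisfies
\[
 \ath q=\ath\rho+\ath m,\qquad \ath s=\ath\sigma+\ath n .
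\]
Therefore
\[
 \Delta_q=R\{(\ell-1)\ath m-\ath\rho\},\qquad
 \Delta_s=g\ath n-\I'(s).
\]
At $s=X$ we have $\Delta_s>0$. Hence the maximum is at an interior
stationary point.

\paragraph{Stationary points.}
Put $z=\rho^2$, $y=\frac{1-\sigma}{1+\sigma}$ and $\nu=\frac{1-n}{1+n}$,
so that $1+s=2/(1+y\nu)$. By~\eqref{eq:Iprime}, stationarity means
\begin{equation}\label{eq:fp}
 \ath\rho=(\ell-1)\ath m,\qquad y^2\nu^{2-2g}+X(1+y\nu)^2=1 .
\end{equation}
Define
\begin{gather*}
 \omega=\frac{\rho}{(\ell-1)m},\qquad \alpha=\omega\,\frac{1-m^2}{1-z},\qquad
 \gamma=(g\lambda-1)\frac{n(1-\sigma^2)}{\sigma(1-n^2)},\\
 \lambda=\frac1{(1-s^2)\I''(s)}=1-\frac{Xy\nu(1+y\nu)}{1-X(1+y\nu)} .
\end{gather*}
Concavity of $\tanh$ gives $\omega\le1$. Since $\lambda>0$ and
$n<\sigma$, we have $\gamma>-1$.

Perturb by $\dot\rho=k_1\rho$ and $\dot\sigma=k_2\sigma$, where
$rk_1+gk_2=1$. Then $\dot t=t$, $\dot m=(1-k_1)m$, $\dot n=(1-k_2)n$, and
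\[
 \dot\Delta_q=\frac{R(\ell-1)m}{1-m^2}\{1-(1+\alpha)k_1\},\qquad
 \dot\Delta_s=\frac{\sigma}{\lambda(1-\sigma^2)}\{\gamma-(1+\gamma)k_2\}.
\]
Suppose that
\begin{equation}\label{eq:saddle}
 \frac r{1+\alpha}+\frac{g\gamma}{1+\gamma}>1 .
\end{equation}
Take $k_2=\min\{\gamma/(1+\gamma),1/g\}$. Then $0\le k_1<1/(1+\alpha)$,
so $\dot q$ and $\dot\Delta_q$ are positive. Either $\dot\Delta_s=0$, or
$k_2=1/g$ and both $\dot s$ and $\dot\Delta_s$ are positive. The Hessian
form $\dot q\dot\Delta_q+\dot s\dot\Delta_s$ is then positive, which is
impossible at a maximum. It remains to prove~\eqref{eq:saddle} at every
solution of~\eqref{eq:fp}.

\paragraph{The criterion for $g=2$.}
Put $w=\rho^r$, so that $n=w\sigma$ and $t=w\sigma^2$. The second
equation in~\eqref{eq:fp} reads $X=F$, where
\begin{equation}\label{eq:F}
 F=\sigma(1-w)\frac{(1+n)^2(1-t)}{(1-n)^2(1+t)^2}.
\end{equation}
More precisely, $\Delta_s=\frac14\ln\frac{(1+s)^2-4F}{(1+s)^2-4X}$.
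Put $u=1-\sigma$, $\delta=1-w$ and $\zeta=w^2(1-\sigma^2)/(1-n^2)$.
Using $\sigma^2=t/w$ and $n^2=tw$, differentiation gives
\begin{gather*}
 2\,d\ln F=\frac P{1-t^2}\,d\ln t-\frac Q{1-w^2}\,d\ln w,\\
 P=(1-t)^2+4w\sigma u+4n\sigma^2\zeta,\qquad Q=\delta^2+4wu+4n\zeta .
\end{gather*}
The direction $k_2=\gamma/(1+\gamma)$ has $\dot\Delta_s=0$, hence
$\dot F=0$, and it has $\dot w/w=\frac{1-\gamma}{1+\gamma}$. So
$\frac{1-\gamma}{1+\gamma}=\frac{P(1-w^2)}{Q(1-t^2)}$, and
\eqref{eq:saddle} is equivalent to
\begin{equation}\label{eq:saddle2}
 \frac QP>\Lambda\,\frac{1+z+\dots+z^{r-1}}r,\qquad
 \Lambda=\frac{1-z+\omega(1-m^2)}{1-zm^2}.
\end{equation}

\paragraph{Two estimates.}
We claim that
\begin{equation}\label{eq:two}
 \frac QP\ge\frac9{11},\qquad\text{and}\qquad
 \Lambda\le2-\frac{35}{27}z\quad\text{if }\ell\ge4 .
\end{equation}
For the first bound, drop the $\zeta$ terms, and use
$1-t=\delta+wu(2-u)$ and $(2-u)^2\le4$. This gives
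\[
 11Q-9P\ge2\delta^2+4w(2-9\delta)u+54\delta wu^2 .
\]
The right side is positive if $\delta\le2/9$. Otherwise its discriminant
in $u$ is $16w\{w(9\delta-2)^2-27\delta^3\}$. This is negative, because
the arithmetic--geometric mean inequality gives
$4w(9\delta-2)^2\le(14\delta/3)^3<108\delta^3$.

For the second bound, put $\mu=\tanh^2(\frac13\ath\rho)$. The tripling
formula gives $z=\mu(3+\mu)^2/(1+3\mu)^2$. Since $\ell-1\ge3$,
monotonicity and concavity of $\tanh$ give $m^2\le\mu$ and
\[
 \omega\le\frac{\rho}{3\sqrt\mu}=\frac{3+\mu}{3(1+3\mu)}\le1-\frac8{27}z .
\]
The last step amounts to $(3+\mu)^2\le9(1+3\mu)$. For fixed $z$ and
$\omega$, the expression $\Lambda$ is monotone in $m^2\in[0,1]$, so
$\Lambda\le\max\{1-z+\omega,1\}$. This proves the claim for $z\le27/35$.

For $z>27/35$, put $b=(1-\mu)/(1+3\mu)$. Then $1-z=4b^3/(1+3b)$, which
forces $b<3/5$. Also
$\Lambda\le\omega+\frac{1-z}{1-\mu}\le\frac{1+2b}3+b^2$, and
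\[
 2-\frac{35}{27}z-\frac{1+2b}3-b^2
 =\frac{(1-b)(10+22b-59b^2)}{27(1+3b)}>0 .
\]

\paragraph{Case (I).}
Here $\ell\ge4$. The average of $1,z,\dots,z^{r-1}$ decreases with $r$.
So by~\eqref{eq:two}, the right side of the inequality
in~\eqref{eq:saddle2} is at most
\[
 \frac{54+19z+19z^2-35z^3}{81}
 \le\frac{54+\frac{311}9z-\frac{83}3z^2}{81}<\frac{65}{81}<\frac9{11}.
\]
The first step adds $35z(z-2/3)^2\ge0$ to the numerator. This
proves~\eqref{eq:saddle2}.

\paragraph{Case (II).}
Now $w=z$ and $\sigma^2=m/\rho$. Put $p=(\ell-1)^{-1/2}\le5^{-1/2}$ and
$a(z)=\ath\rho/\rho$, so that $p^2\le\sigma^2\le p^2a(z)$. By
\eqref{eq:two}, the right side of the inequality in~\eqref{eq:saddle2}
is at most $(54+19z-35z^2)/54$. We split the range of $z$ into three
parts.

\emph{The range $z\ge7/8$.} This bound is below $9/11$,
so~\eqref{eq:saddle2} holds.

\emph{The range $0.55\le z\le7/8$.} The bound is below $1$, so it
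suffices to show $P\le Q$. Expansion gives
\[
 P-Q=wu\{\delta(6\sigma-2)-wu^2(4-u)-4\sigma(1+\sigma)\zeta\}.
\]
We may assume $\sigma\ge1/3$. Since $a(7/8)<1.82$, we have
$\sigma<0.61$. The first term in braces is at most $0.45\cdot1.66<0.75$.
The second exceeds $0.55\cdot0.39^2\cdot3.61>0.30$. The third is at least
$4w^2\sigma u(1+\sigma)^2\ge1.21\cdot\frac29\cdot\frac{16}9>0.47$. Hence
$P<Q$.

\emph{The range $z\le0.55$.} We show that~\eqref{eq:fp} has no solution
here. We have $\ath\rho<0.955$ and $1.286<a(0.55)<1.287$. Thus
$t<\sigma^2<1/3$. The bound $\tanh x\ge x(1-x^2/3)$ gives
$\sigma\ge0.993\,p\sqrt{a(z)}$. Use $\ath n\ge n$ and
$\ln(1-t)-2\ln(1+t)\ge-3t$, which holds for $t\le1/3$. Then
\eqref{eq:F} yields
\[
 X\ge\sigma(1-z)e^{z\sigma(4-3\sigma)}
 \ge0.993\,p\sqrt{a(z)}\,(1-z)\,e^{zp(4-3p)} .
\]
The last expression is log-concave in $z$, because
$(1-z)a(z)=1-\sum_{j\ge1}2z^j/(4j^2-1)$ is concave. Its values at $z=0$
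and $z=0.55$ both exceed
\[
 X_\ell=0.506\,p\,e^{0.55p(4-3p)} .
\]
Hence $X>X_\ell$. For $\ell=6,7,8,9$, the number $X_\ell$ exceeds
$0.435$, $0.385$, $0.346$, $0.316$, respectively. Moreover $\ell X_\ell$
increases with $\ell=1+p^{-2}$, because its logarithmic derivative in
$p$ is at most $2.2-1.3p-1/p<0$. It follows that
$\ell X_\ell(1+X_\ell/6)>2.79$ for every $\ell\ge6$. But
\[
 \ell X(1+X/6)\le2\ell D(\theta)=4\ln2<2.78,
\]
which is a contradiction.

\paragraph{Case (III).}
Now $m^2=z\sigma^6$ and $n=z\sigma^2$, and~\eqref{eq:saddle} reads
$\gamma>(\alpha-1)/(2\alpha+4)$. Put $S=\sigma^2$. Since $\omega\le1$,
\[
 \frac{\alpha-1}{2\alpha+4}\le\frac{z(1-S^3)}{2(3-2z-zS^3)}
 \le\frac{z(1-S^2)}{2(1-z^2S^2)} .
\]
The second step follows from
\begin{multline*}
 (3-2z-zS^3)(1+S)-(1-z^2S^2)(1+S+S^2)\\
 =(1-z)\{2+2S-S^2-zS^2(1+S+S^2)\}\ge0 .
\end{multline*}
As $\gamma=(3\lambda-1)z\sigma(1-S)/(1-z^2S^2)$, it suffices to prove
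\begin{equation}\label{eq:last}
 3\lambda-1>\frac{1+\sigma^2}{2\sigma}=\frac{1+y^2}{1-y^2}.
\end{equation}
Let $\bar X,\bar y,\bar\nu$ be as in the table, and put
$f(\nu)=\bar y^2\nu^{-4}+\bar X(1+\bar y\nu)^2$.
\begin{center}
\begin{tabular}{ccccccccc}
\toprule
$\ell$&$\bar X$&$\bar y$&$\bar\nu$&$D(\sqrt{\bar X})/\ln2$
&$f(\bar\nu)$&$f(1)$&$3\bar\lambda-1$&$\frac{1+\bar y^2}{1-\bar y^2}$\\
\midrule
3&0.77&0.116&0.58&$>0.667$&$<0.997$&$<0.98$&$>1.06$&$<1.03$\\
4&0.61&0.182&0.62&$>0.501$&$<0.980$&$<0.89$&$>1.28$&$<1.07$\\
5&0.51&0.228&0.64&$>0.408$&$<0.980$&$<0.83$&$>1.38$&$<1.11$\\
\bottomrule
\end{tabular}
\end{center}
The fifth column shows that $X<\bar X$. From
$\sigma^3=m/\rho\ge1/(\ell-1)$ we get $y<\bar y$. Hence~\eqref{eq:fp}
gives $f(\nu)>1$. The function $f$ is convex and is below $1$ at
$\bar\nu$ and at $1$, so $\nu<\bar\nu$. The formula for $\lambda$
decreases in $X$ and in $y\nu$. Thus $\lambda\ge\bar\lambda$, where
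$\bar\lambda$ is its value at $\bar X$ and $\bar y\bar\nu$. The last two
columns now give~\eqref{eq:last}. This proves Lemma~\ref{lem:key}.\qed

\section{Proof of the low-weight estimates}\label{app:distance}
Let $Z_{a,t}$ count the pairs in $\ker[A\ B]$ with $|u|=a$ and $|v|=t$.
Put $d=a+t$ and $m=(\ell a+gt)/2$. Then $Z_{a,t}=0$ unless $m$ is an
integer. The exponent $\kappa$ is the least value of
$m-d=a(\ell/2-1)+t(g/2-1)$ over integral $m$ with $t\ge1$. It is
attained at $(a,t)=(0,1)$, $(0,2)$ or $(1,1)$. A socket is called active
if its variable equals one. Below, $C$ denotes constants that depend
only on the degrees.

\paragraph{Large punctured weight.}
Let $t\le N/(2g)$. We may assume that $a\le(1-\frac1{2r})K$. For even
$r$, this can be arranged by complementing $u$. For odd $r$ it is
automatic: at least $N/2$ checks have no active type-2 socket, and each
of them has an inactive type-1 socket.

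Fix a small $\eta>0$. For $a\ge\eta N$ and $t\le\delta N$,
Lemma~\ref{lem:count} and~\eqref{eq:Psi-crude} give
\[
 \E Z_{a,t}\le rg(N+1)^2\exp\{Nh(\delta)-(N-K)h(a/K)\}.
\]
This is exponentially small once $\delta\le\eta$ is small enough. So we
need only consider $a<\eta N$, and then $d\le2\eta N$.

\paragraph{Parts (a) and (d).}
As in~\cite[App.~B]{KasaiMAP}, the $2m$ active sockets of a word lie in
at most $m$ checks. This has probability at most
$\binom Nm(m/N)^{2m}\le(em/N)^m$. There are at most $(2eN/d)^d$ supports,
so
\[
 \E Z_{a,t}\le C^d(d/N)^{m-d}.
\]
For $g\ge3$ we have $m-d\ge d/2$. If $\eta$ is small, the terms with
$d>2\kappa$ contribute at most
$\sum_{2\kappa<d\le2\eta N}d^2(C^2d/N)^{d/2}=O(N^{-\kappa})$ to
$\E\sum_ttS_t$. Each of the finitely many other terms is
$O(N^{-\kappa})$. This proves (a). For $t=0$ the bound is
$[C(a/N)^{\ell/2-1}]^a$, whose sum over $1\le a<\eta N$ is
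$O(N^{1-\ell/2})$. This proves (d).

\paragraph{Part (b).}
Here $g=2$, and admissibility gives $\ell\ge4$. Let $\Phi(x,y)$ be the
generating polynomial of the even socket patterns at one check. Then
\[
 \E Z_{a,t}=\binom Ka\binom Nt
 \frac{[x^{\ell a}y^{2t}]\Phi^N}{\binom{rN}{\ell a}\binom{2N}{2t}} .
\]
By Vandermonde's identity, $\binom Nt^2\le\binom{2N}{2t}$, so
$\E Z_{0,t}\le1$.

For $a\ge1$, evaluate at $x=a/\sqrt{Nd}$ and $y=\sqrt{t/N}$. Since
$\Phi\le1+y^2+C(x^2+xy)$, we get $\Phi^N\le e^{t+Ca}$. Use
$\binom Ka\le(eK/a)^a$ and $\binom{rN}{\ell a}\ge(K/a)^{\ell a}$.
Stirling's formula gives $(eN/t)^t/\binom Nt=O(\sqrt t)$ for
$t\le\sqrt N$. Hence
\[
 \E Z_{a,t}\le C\sqrt t\,\Bigl[C\,\frac Na\Bigl(\frac dN\Bigr)^{\ell/2}\Bigr]^a
 \le C\sqrt t\,\Bigl[\frac{Cd^2}{aN}\Bigr]^a .
\]
The last bracket is $O(t^2/N)$ for $a\le t$. For $t<a<\eta N$ it is at
most $4Ca/N\le1/2$. The sum over $a\ge1$ is therefore $O(t^{5/2}/N)$,
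which proves (b).

\paragraph{Part (c).}
Let $(a,t)$ attain $\kappa$. Split the $2m$ active sockets into pairs,
and place each pair in a check of its own. This is possible because
$r,g\ge2$, and it has probability $\Omega(N^{-m})$. So
$\E Z_{a,t}=\Omega(N^{-\kappa})$.

Next consider two such words. The union of their supports has $a'\ge a$
punctured and $t'\ge t$ transmitted variables, with
$2m'=\ell a'+gt'$ sockets. Every check that contains one of these
sockets contains at least two. This has probability $O(N^{-m'})$, and
$m'-a'-t'\ge\kappa$. Hence $\E Z_{a,t}^2=O(N^{-\kappa})$, and
\[
 \Pr\{Z_{a,t}>0\}\ge\frac{(\E Z_{a,t})^2}{\E Z_{a,t}^2}
 =\Omega(N^{-\kappa}).
\]
This completes the proof of Lemma~\ref{lem:low}.\qed

\begingroup\small
\begin{thebibliography}{99}
\bibitem{MacKay99} D.~J.~C. MacKay, ``Good error-correcting codes based
on very sparse matrices,'' \emph{IEEE Trans. Inf. Theory}, vol.~45, 1999.
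\bibitem{Murayama00} T.~Murayama, Y.~Kabashima, D.~Saad, and R.~Vicente,
``Statistical physics of regular low-density parity-check
error-correcting codes,'' \emph{Phys. Rev. E}, vol.~62, 2000.
\bibitem{TanakaSaad03} T.~Tanaka and D.~Saad, ``Typical performance of
regular low-density parity-check codes over general symmetric
channels,'' \emph{J. Phys. A}, vol.~36, pp.~11143--11157, 2003.
\bibitem{KasaiMAP} K.~Kasai, ``MacKay--Neal codes achieve capacity under
MAP decoding,'' arXiv:2610.10277, 2026.
\bibitem{PPV10} Y.~Polyanskiy, H.~V. Poor, and S.~Verd\'u, ``Channel
coding rate in the finite blocklength regime,'' \emph{IEEE Trans. Inf.
Theory}, vol.~56, 2010.
\bibitem{JKM00} H.~Jin, A.~Khandekar, and R.~McEliece, ``Irregular
repeat--accumulate codes,'' in \emph{Proc. 2nd Int. Symp. Turbo Codes},
2000.
\bibitem{KasaiSC} K.~Kasai, ``Spatially coupled MacKay--Neal codes
achieve capacity on BMS channels at fixed degrees,'' arXiv:2609.15526,
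2026.
\bibitem{HsuAnastasopoulos10} C.-H. Hsu and A.~Anastasopoulos,
``Capacity-achieving codes with bounded graphical complexity and maximum
likelihood decoding,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, 2010.
\bibitem{WainwrightMartinian09} M.~J. Wainwright and E.~Martinian,
``Low-density graph codes that are optimal for binning and coding with
side information,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, 2009.
\bibitem{Obata13} N.~Obata, Y.-Y. Jian, K.~Kasai, and H.~D. Pfister,
``Spatially-coupled multi-edge type LDPC codes with bounded degrees that
achieve capacity on the BEC under BP decoding,'' in \emph{Proc. IEEE
ISIT}, 2013.
\bibitem{OkazakiKasai14} T.~Okazaki and K.~Kasai, ``Spatially-coupled
MacKay--Neal codes with no bit nodes of degree two achieve the capacity
of BEC,'' arXiv:1401.7289, 2014.
\bibitem{Sasoglu11} E.~\c{S}a\c{s}o\u{g}lu, ``Polar coding theorems for
discrete systems,'' Ph.D. thesis, EPFL, 2011.
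\bibitem{WynerZiv73} A.~D. Wyner and J.~Ziv, ``A theorem on the entropy
of certain binary sequences and applications: Part I,'' \emph{IEEE
Trans. Inf. Theory}, vol.~19, 1973.
\bibitem{CsiszarKorner11} I.~Csisz\'ar and J.~K\"orner, \emph{Information
Theory: Coding Theorems for Discrete Memoryless Systems}, 2nd ed.
Cambridge Univ. Press, 2011.
\bibitem{RU08} T.~Richardson and R.~Urbanke, \emph{Modern Coding Theory}.
Cambridge Univ. Press, 2008.
\bibitem{BiernackiKrzyz55} M.~Biernacki and J.~Krzy\.z, ``On the monotonity
of certain functionals in the theory of analytic functions,'' \emph{Ann.
Univ. Mariae Curie-Sk{\l}odowska Sect.~A}, vol.~9, 1955.
\bibitem{Gallager63} R.~G. Gallager, \emph{Low-Density Parity-Check
Codes}. MIT Press, 1963.
\bibitem{KestenStigum66} H.~Kesten and B.~P. Stigum, ``Additional limit
theorems for indecomposable multidimensional Galton--Watson processes,''
\emph{Ann. Math. Statist.}, vol.~37, 1966.
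\bibitem{EKPS00} W.~Evans, C.~Kenyon, Y.~Peres, and L.~J. Schulman,
``Broadcasting on trees and the Ising model,'' \emph{Ann. Appl. Probab.},
vol.~10, 2000.
\end{thebibliography}
\endgroup
\end{document}
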